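\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Leb}{Leb}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\TT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\dtv}{d_{TV}(N^{r,z,T},P^{\eps})}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}
\title{Sharp Rates and First-Order Corrections in Poisson Approximations for Hyperbolic Dynamical Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
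\maketitle

\begin{abstract}
We determine the total variation error in the functional Poisson law for visits to a small typical ball, for hyperbolic systems with a Gibbs-Markov-Young structure and a suitable reference set. The return time $R$ need only be integrable. For a ball of measure $\eps$ the error has the order of $\int R\min\{1,\eps R\}$, up to an additive term $\eps^{1-o(1)}$, and we compute the leading correction to the Poisson law. For tails of order $k^{-\xi}$ the optimal power of $\eps$ is therefore $\min\{1,\xi-1\}$. The results apply to intermittent solenoids, Axiom A attractors, dispersing billiards and the stadium.
\end{abstract}

\tableofcontents

\section{Introduction}

Since the work of Pitskel \cite{Pi}, the visits of a chaotic orbit to a small set have been shown to be asymptotically Poisson for many dynamical systems. For nonuniformly hyperbolic maps the usual framework is that of Young towers \cite{Y1,Y2}, and the usual targets are metric balls $B_r(z)$ with a typical centre $z$.

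The closest work to ours is that of Bunimovich and Su \cite{BS}. They pull the ball back to a strongly hyperbolic reference set and bound the total variation error for the whole process of visits by $r^a$, for almost every $z$. Their hypotheses include a tail bound $k^{-\xi}$, $\xi>1$, for the return time $R$, and lower bounds on the polynomial rate $\alpha$ at which invariant manifolds contract. The exponent $a$ is small. It is below $1/72$ in their first theorem, and below $1/4000$ for dispersing billiards.

In this paper we find the true size of the error. Write $\eps=\mu(B_r(z))$. Our main results (Theorems \ref{thm1} and \ref{thm2}) show that, for almost every $z$ and up to an additive term $\eps^{1-o(1)}$,
\begin{equation}\label{intro}
\dtv\approx\Phi(\eps):=\int R\,\min\{1,\eps R\}\,d\mu_\Lambda .
\end{equation}
Here $N^{r,z,T}$ is the process of visits up to the rescaled time $T$, $P^\eps$ is the Poisson process read in discrete time, and $\mu_\Lambda$ is the invariant measure on the base of the tower. This goes beyond earlier results in the following ways.

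\begin{enumerate}
\item \emph{The rate is optimal.} Upper bounds by small powers of $r$ were proved in \cite{CC,BS}, and by powers of $|\log r|$ in \cite{HW}. For tails of order $k^{-\xi}$ we show that the best exponent is
\[a=\min\{1,\xi-1\}\cdot\dim_H\mu .\]
Much smaller errors than those of \cite{BS}, such as $\eps|\log\eps|$, are known for the first hitting time under strong mixing conditions or a spectral gap \cite{Ab,Ke,FFT}. For slowly mixing systems there are further upper bounds in \cite{HN} and, for holes in the boundary of a billiard, in \cite{BS3}. We know of no earlier matching lower bound for such systems.

\item \emph{The leading term is identified.} We give the first correction to the law of the whole process. Apart from $\eps$ and $T$, it depends only on the distribution of $R$. If the tail of $R$ is asymptotic to a multiple of $k^{-\xi}$ with $1<\xi<2$, then $\eps^{1-\xi}\dtv$ converges to an explicit positive constant.

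\item \emph{Fewer hypotheses are needed.} We impose no condition on $\alpha$, in contrast to \cite{PSa,BS}, and $\dim_H\mu$ need not exist. Theorem \ref{thm1} allows every integrable return time. (A Poisson law without a rate, for boundary holes in billiards with integrable return time, is proved in \cite{BS2}.)
\end{enumerate}

The proofs start from the replacement argument of Chazottes and Collet \cite{CC} and the pull-back of \cite{BS}. Those papers then insert a time gap of length $p$. This costs $p\eps+p^{1-\xi}$, which is too much for \eqref{intro}. We instead telescope a second time, over the next visit, and so reduce the problem to a two-point estimate summed over all time lags. That estimate comes from the operator renewal theory of Sarig and Gou\"ezel \cite{Sa,Go}. We must also show that short returns have conditional probability $\eps^{1-o(1)}$. For this we use a closing lemma in Theorem \ref{thm1} and Lyapunov charts in Theorem \ref{thm2}.

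Section \ref{s:def} contains the definitions and statements. Section \ref{s:fpl} proves the expansion on a general tower, with an error expressed through short returns. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{s:one} and \ref{s:two}, and Section \ref{s:app} treats the examples.

\section{Definitions and Main Results}\label{s:def}

We use the following conventions.
\begin{enumerate}
\item $u\precsim_z v$ means $u\le C_zv$ with a constant depending on $z$, and $u\approx_zv$ means $u\precsim_zv\precsim_zu$. Constants may always depend on the system. Estimates involving $r$ are meant for all sufficiently small $r$.
\item $(\M,d)$ is a smooth Riemannian manifold, not necessarily compact or connected. Boundary points are discarded. The volume on a submanifold $\gamma$ is $\Leb_\gamma$.
\item $\|\lambda\|$ is the total mass of a measure $\lambda$.
\end{enumerate}

\begin{definition}[Dynamical point processes]
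Let $f$ preserve a probability $\mu$ on $\M$, and let $T>0$. Put
\[\eps=\mu(B_r(z)),\quad n=\lfloor T/\eps\rfloor+1,\quad X_i=1_{B_r(z)}\circ f^i,\quad N^{r,z,T}=\sum_{0\le i<n}X_i\,\delta_{i\eps}.\]
We write $X=(X_0,\dots,X_{n-1})$. By $\hat X=(\hat X_0,\dots,\hat X_{n-1})$ we denote independent Bernoulli variables with mean $\eps$.
\end{definition}

\begin{definition}[Total variation distance]
Let $P$ be the Poisson process of unit intensity on $[0,\infty)$, and let $P^\eps=\sum_{0\le i<n}P([i\eps,(i+1)\eps))\,\delta_{i\eps}$. We set
\[\dtv=\sup_{\mathcal C}|\mu(N^{r,z,T}\in\mathcal C)-\mathbb P(P^\eps\in\mathcal C)|.\]
\end{definition}

The rounding is necessary, because $N^{r,z,T}$ lives on a lattice and so its law is singular to that of $P$. The proofs in \cite{BS} bound this discrete-time distance. It is also the distance to $P$ after each visit is placed uniformly at random in its time cell.

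\begin{definition}[Gibbs-Markov-Young structures]\label{gmy}
Let $\Gamma^u$ and $\Gamma^s$ be families of closed $C^1$ disks of complementary positive dimensions. Each family consists of disjoint disks and is parametrized by a compact set, continuously in the $C^1$ topology. Every $\gamma^s\in\Gamma^s$ meets every $\gamma^u\in\Gamma^u$ in exactly one point, transversally. Let $\Lambda$ be the set of these points, and let $\gamma^s(x),\gamma^u(x)$ be the disks through $x\in\Lambda$. We call $\Lambda$ a Gibbs-Markov-Young structure for $f$ if the following hold with some $C>1$ and $\beta\in(0,1)$.
\begin{enumerate}
\item \emph{Markov property.} There are disjoint Borel sets $\Lambda_i$, each a union of sets $\gamma^s\cap\Lambda$. For $\gamma\in\Gamma^u$ they have positive $\Leb_\gamma$-measure and cover $\Leb_\gamma$-almost all of $\Lambda$. There are integers $R_i\ge1$ such that, for $x\in\Lambda_i$, the map $F=f^{R_i}$ sends $\gamma^s(x)\cap\Lambda$ into $\gamma^s(Fx)\cap\Lambda$, and sends $\gamma^u(x)\cap\Lambda_i$ onto a subset of full measure of $\gamma^u(Fx)\cap\Lambda$.

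Put $R=R_i$ on $\Lambda_i$. For a word $w=w_0\cdots w_{k-1}$ put $|w|=k$, $\Lambda_w=\bigcap_{i<k}F^{-i}\Lambda_{w_i}$ and $R_w=\sum_iR_{w_i}$. Let $s(x,y)=\sup\{|w|:x,y\in\Lambda_w\}$.

\item \emph{Contraction.} For $x,y\in\Lambda_w$ with $|w|=k$,
\[d(F^kx,F^ky)\le C\beta^k\ \text{ if }y\in\gamma^s(x),\qquad d(x,y)\le C\beta^kd(F^kx,F^ky)\ \text{ if }y\in\gamma^u(x).\]

\item \emph{Bounded distortion.} The Jacobian $J$ of $F$ along $\Gamma^u$ satisfies $|\log J(x)-\log J(y)|\le C\beta^{s(Fx,Fy)}$ for $x,y\in\gamma^u\cap\Lambda_i$.

\item \emph{Regular holonomies.} The stable holonomy $\theta$ between two unstable disks is absolutely continuous, with Jacobian $J_\theta(x)=\prod_{k\ge0}J(F^kx)/J(F^k\theta x)\in[C^{-1},C]$, and $|\log J_\theta(x)-\log J_\theta(y)|\le C\beta^{s(x,y)}$.

\item \emph{Integrability.} $\int_\Lambda R\,d\Leb_\gamma<\infty$ for $\gamma\in\Gamma^u$.
\end{enumerate}
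Then $F$ has an ergodic SRB measure $\mu_\Lambda$ (see Lemma \ref{tower}). With $\bar R=\int R\,d\mu_\Lambda$, the SRB measure of $f$ is the ergodic probability $\mu=\bar R^{-1}\sum_{\ell\ge0}f^\ell_*(\mu_\Lambda|_{\{R>\ell\}})$.
\end{definition}

\begin{assumption}[Regularity]\label{reg}
The map $f$ has a Gibbs-Markov-Young structure, is injective, and is a $C^1$ diffeomorphism near $\mu$-almost every point. Moreover $f^{d_0}$ is ergodic, where $d_0=\gcd\{R_i\}$. The last condition holds if $d_0=1$ or if $f$ is mixing.
\end{assumption}

\begin{definition}[First-order expansions]
Let $\Phi$ be as in \eqref{intro}, and put
\[a(t)=\frac1{\bar R}\int(R-t)^+\,d\mu_\Lambda .\]
Thus $a(k)$ is the probability that the times $0$ and $k$ belong to the same excursion from the base. For a real sequence $c=(c_k)$ define
\begin{equation}\label{Z}
Z_c=\sum_{0\le i<j<n}c_{j-i}\,\frac{(\hat X_i-\eps)(\hat X_j-\eps)}{(1-\eps)^{j-i+1}}\prod_{i<l<j}(1-\hat X_l),
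\end{equation}
and write $Z$ for $Z_c$ with $c_k=a(k)$. We say that \emph{the expansion holds at $z$ with remainder $e(r)$} if, for every $T>0$, as $r\to0$,
\begin{equation}\label{exp}
\sup_{h:\{0,1\}^n\to[0,1]}\big|\E h(X)-\E[h(\hat X)(1+Z)]\big|\le o(\Phi(\eps))+C_{T,z}\,e(r).
\end{equation}
We only use remainders with $\eps\precsim_ze(r)$.
\end{definition}

Note that $\eps\le\Phi(\eps)\to0$ as $\eps\to0$. By Fubini's theorem,
\begin{equation}\label{aPhi}
\int_0^Ta(s/\eps)\,ds\approx_T\Phi(\eps).
\end{equation}

\begin{assumption}[An open reference set]\label{open}
There is an open set $O$ with $\mu(O)>0$ such that $f^\ell x\notin O$ for $\mu_\Lambda$-almost every $x$ and all $0<\ell<R(x)$.
\end{assumption}

\begin{theorem}[Sharp rates for functional Poisson laws I]\label{thm1}
Suppose that Assumptions \ref{reg} and \ref{open} hold, and let $T>0$.
\begin{enumerate}
\item For almost every $z$ the expansion \eqref{exp} holds with $e(r)=r^{\dim\gamma^u}|\log r|^4$, and
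\begin{equation}\label{two}
\dtv+e(r)\approx_{T,z}\Phi(\eps)+e(r).
\end{equation}
\item Suppose that the stable contraction has the same form as the unstable one:
\begin{equation}\label{lip}
d(F^kx,F^ky)\le C\beta^kd(x,y)\quad\text{for }x,y\in\gamma^s\cap\Lambda_w,\ |w|=k.
\end{equation}
Then \eqref{exp} and \eqref{two} hold for almost every $z$ with $e(r)=\eps|\log r|^4$.
\item Suppose that \eqref{lip} holds and $f$ is Lipschitz. Then $\dtv\succsim_{T,z}\eps|\log r|$ for almost every $z$. Moreover, for every $\delta>0$ and every small $r$,
\[\dtv\approx_{T,\delta}\Phi(\eps)+\eps|\log r|\]
for all $z$ outside a set of measure at most $\delta$.
\end{enumerate}
\end{theorem}

For billiards, $\Lambda$ is a Cantor set and $R$ is not a first return time. The second theorem is designed for this situation.

\begin{assumption}[An induced hyperbolic surface map]\label{surf}
$\M$ is an open subset of a compact surface, $\mu$ has a bounded density, and $R\in L^s(\mu_\Lambda)$ for some $s>1$. There are open sets $O\subseteq U$ with $\mu(O)>0$ such that the following hold for the first return map $S$ of $f$ to $U$.
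\begin{enumerate}
\item The number $\varsigma(x)=\#\{0\le\ell<R(x):f^\ell x\in U\}$ satisfies $\mu_\Lambda(\varsigma>k)\le C\beta^k$. If $x,y\in\Lambda_w$, $|w|=2m+1$, $0\le\ell<R(F^mx)$ and $f^\ell F^mx\in O$, then $d(f^\ell F^mx,f^\ell F^my)\le C\beta^m$.
\item There is $\varrho:U\to(0,1]$ with $\int_U|\log\varrho|\,d\mu<\infty$ such that, for almost every $x$, the ball $B_{\varrho(x)}(x)$ of the ambient surface lies in $U$, and on it $S^{\pm1}$ are $C^2$ with first and second derivatives bounded by $1/\varrho(x)$. The Lyapunov exponents of $S$ are nonzero.
\item There is a measurable partition $\Theta$ of $U$ such that $d(S^{-k}x,S^{-k}y)\le C\beta^kd(x,y)$ for $y\in\Theta(x)$ and $k\ge0$. Its conditional measures satisfy $\mu_{\Theta(x)}(V)\le H(x)\diam V$ for all Borel sets $V$. Here $H$ is constant on the elements of $\Theta$, and $\int_UH^b\,d\mu<\infty$ for some $b\in(0,1]$.
\end{enumerate}
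\end{assumption}

\begin{theorem}[Sharp rates for functional Poisson laws II]\label{thm2}
Suppose that Assumptions \ref{reg} and \ref{surf} hold. Then, for almost every $z$ and all $T,\delta>0$, \eqref{exp} and \eqref{two} hold with $e(r)=r^{2b-\delta}$.
\end{theorem}

\begin{remark}\label{rem}\
\begin{enumerate}
\item In \cite[Theorem 2.8]{BS}, $R$ is a first return time and some open set of positive measure lies in $\Lambda$ modulo $\mu$. This implies Assumption \ref{open}. So part 1 of Theorem \ref{thm1} covers that theorem, and gives every exponent below $\min\{\dim\gamma^u,(\xi-1)\dim_H\mu\}$. Condition \eqref{lip} is not assumed in \cite{BS}, but it holds in both examples to which that theorem is applied.
\item Suppose that $\Theta$ consists of curves of bounded curvature, on each of which the conditional density is constant up to a uniform factor, as in \cite[Definition 2.9]{BS}. Then we may take $H=C/\min\{1,\operatorname{length}\Theta(x)\}$.
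\item The hypotheses of Theorem \ref{thm2} and of \cite[Theorem 2.10]{BS} are not comparable. We do not treat H\'enon attractors, and we do not claim that the power $4$ of the logarithm is optimal.
\end{enumerate}
\end{remark}

\begin{corollary}[First hitting times, optimal exponents and constants]\label{cor}
Suppose that the expansion holds at $z$ with remainder $e(r)$.
\begin{enumerate}
\item Let $\tau(x)=\min\{i\ge0:f^ix\in B_r(z)\}$. Uniformly in $t\in[0,T]$,
\[\mu(\tau>t/\eps)=e^{-t}+\int_0^t(t-s)e^{s-t}a(s/\eps)\,ds+o(\Phi(\eps))+O_{T,z}(e(r)).\]
\end{enumerate}
Suppose further that one can take $e(r)=\eps^{1-\delta}$ for every $\delta>0$. This is so in part 2 of Theorem \ref{thm1}, and in Theorem \ref{thm2} if every $b<1$ is admissible.
\begin{enumerate}\setcounter{enumi}{1}
\item If $R\in L^s$ for all $s<2$, then $\dtv=\eps^{1+o(1)}$. If $\mu_\Lambda(R>k)\approx k^{-\xi}$ with $1<\xi<2$, then $\dtv\approx_T\eps^{\xi-1}$.
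\item If $k^\xi\mu_\Lambda(R>k)\to c>0$ with $1<\xi<2$, then, with $\tilde P=P-\Leb$,
\[\lim_{r\to0}\frac{\dtv}{\eps^{\xi-1}}=\frac{c}{2(\xi-1)\bar R}\,\E\bigg|\iint_{0<s<t<T}\frac{e^{t-s}\,1_{\{P((s,t))=0\}}}{(t-s)^{\xi-1}}\,\tilde P(ds)\tilde P(dt)\bigg|>0.\]
\end{enumerate}
\end{corollary}

\begin{proof}
We use Lemma \ref{size} below. Part 1 is \eqref{exp} combined with \eqref{void}. Part 2 follows from \eqref{half} and \eqref{gap}, since $\Phi(\eps)\le\eps^{s-1}\int R^s\,d\mu_\Lambda$ in the first case and $\Phi(\eps)\approx\eps^{\xi-1}$ in the second.

For part 3, let $\phi$ be continuous, and let $I(\phi)$ be the double integral above with $\phi(t-s)$ in place of $(t-s)^{1-\xi}$. Realize $\hat X_i$ as the indicator that $P$ charges the $i$-th of the consecutive intervals of length $-\log(1-\eps)$. For $c_k=\phi(k\eps)$, the Riemann sums $Z_c$ converge to $I(\phi)$ almost surely. They are dominated by a multiple of $(1+P([0,T+1]))^2$, so they converge in $L^1$. Next, $\E|Z_c|\precsim_T\eps\sum_{k<n}|c_k|$ by \eqref{L1}, and $\E|I(\phi)|\le4T\int_0^T|\phi|$ by Mecke's formula. Finally, $\eps^{1-\xi}a(\lceil s/\eps\rceil)\to cs^{1-\xi}/((\xi-1)\bar R)$ in $L^1(0,T)$. Approximating this limit by continuous functions gives the limit of $\eps^{1-\xi}\E|Z|$, and \eqref{half} applies. Positivity follows from part 2.
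\end{proof}

\section{Functional Poisson Limit Laws}\label{s:fpl}

Only Assumption \ref{reg} is used in this section. We fix $T$ and suppose that $\eps$ is small. The first lemma holds for any stationary $\{0,1\}$-valued sequence $(X_i)$ with mean $\eps$.

\begin{lemma}[A two-point criterion]\label{crit}
For a real sequence $c$ put $\kappa=\eps\sum_{k=1}^n|c_k|$ and
\[\eta=\frac1\eps\sum_{k=1}^n\sup_g\big|\E[X_0X_kg]-(1+c_k)\,\eps\,\E[X_kg]\big|,\]
where the supremum is over functions $g=g(X_{k+1},\dots,X_n)$ with $|g|\le1$. Then, for $0\le h\le1$,
\[\big|\E h(X)-\E[h(\hat X)(1+Z_c)]\big|\precsim_T\eta+\kappa\eta+\kappa^2 .\]
\end{lemma}

\begin{proof}
Take $\hat X$ independent of $X$. Let $\partial_ih$ be the difference between the values of $h$ at $x_i=1$ and at $x_i=0$. Replacing $X_i$ by $\hat X_i$ one index at a time, as in \cite{CC}, gives
\begin{equation}\label{tel1}
\E h(X)-\E h(\hat X)=\sum_{i<n}\E[(X_i-\eps)\,h_i(X_{i+1},\dots,X_{n-1})],
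\end{equation}
where $h_i(y)=\E\,\partial_ih(\hat X_0,\dots,\hat X_{i-1},\cdot,y)$. For any function $g$ on $\{0,1\}^l$, setting the coordinates to zero from left to right gives
\begin{equation}\label{tel2}
g(y)=g(0)+\sum_{k=1}^ly_k\,\partial_kg(0,\dots,0,\cdot,y_{k+1},\dots,y_l).
\end{equation}

Let $|g|\le1$ and $l\le n$. By \eqref{tel2},
\[|\E[(X_0-\eps)g(X_1,\dots,X_l)]|\le2\eps(\eta+\kappa).\]
By \eqref{tel1} and stationarity, the laws of $X$ and $\hat X$ are then at distance $O_T(\eta+\kappa)$. Together these two bounds give
\begin{equation}\label{palm}
\E[X_j\,g(X_{j+1},\dots,X_{n-1})]=\eps\,\E g(\hat X_{j+1},\dots,\hat X_{n-1})+O_T(\eps(\eta+\kappa)).
\end{equation}

Now apply \eqref{tel2} to each $h_i$ in \eqref{tel1}. Put
\[g_{ij}(y)=\E\,\partial_i\partial_jh(\hat X_0,\dots,\hat X_{i-1},\cdot,0,\dots,0,\cdot,y),\]
so that $|g_{ij}|\le2$. The definition of $\eta$, followed by \eqref{palm}, yields
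\begin{align*}
\E h(X)-\E h(\hat X)&=\sum_{i<j}\E[(X_i-\eps)X_j\,g_{ij}(X_{j+1},\dots)]\\
&=\eps\sum_{i<j}c_{j-i}\,\E[X_j\,g_{ij}(X_{j+1},\dots)]+O_T(\eta)\\
&=\eps^2\sum_{i<j}c_{j-i}\,\E g_{ij}(\hat X_{j+1},\dots)+O_T(\eta+\kappa(\eta+\kappa)).
\end{align*}
For a function $\phi$ on $\{0,1\}$ we have $\E[(\hat X_i-\eps)\phi(\hat X_i)]=\eps(1-\eps)(\phi(1)-\phi(0))$ and $\E[(1-\hat X_l)\phi(\hat X_l)]=(1-\eps)\phi(0)$. Hence the last main term equals $\E[h(\hat X)Z_c]$.
\end{proof}

\begin{lemma}[The size of the correction]\label{size}
For every sequence $c$ we have $\E Z_c=0$ and
\begin{equation}\label{L1}
\E|Z_c|\le4n\eps^2\sum_{1\le k<n}|c_k|.
\end{equation}
For $t\le T$, let $h_t$ be the indicator that $x_i=0$ for all $i\le t/\eps$. Then
\begin{equation}\label{void}
\E[h_t(\hat X)Z]=\int_0^t(t-s)e^{s-t}a(s/\eps)\,ds+O_T(\eps).
\end{equation}
The expansion \eqref{exp} implies
\begin{equation}\label{half}
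\dtv=\tfrac12\E|Z|+o(\Phi(\eps))+O_{T,z}(e(r)),\qquad\E|Z|+\eps\approx_T\Phi(\eps),
\end{equation}
and hence it implies \eqref{two}. Finally, if $0\le p\le n/2$ and $\E X_0X_k=0$ for $1\le k\le p$, then
\begin{equation}\label{gap}
\dtv\succsim_T(p+1)\eps .
\end{equation}
\end{lemma}

\begin{proof}
The $(i,j)$ term of \eqref{Z} has mean zero and $L^1$ norm $4\eps^2|c_{j-i}|$. With $l=\lfloor t/\eps\rfloor+1$,
\[\E[h_t(\hat X)Z]=\eps^2\sum_{1\le k<l}(l-k)(1-\eps)^{l-k-1}a(k).\]
This gives \eqref{void}, because $a$ is monotone and $0\le a\le1$.

By \eqref{aPhi}, the bound \eqref{L1} gives $\E|Z|\precsim_T\Phi(\eps)$, and \eqref{void} with $t=T$ gives $\E|Z|+\eps\succsim_T\Phi(\eps)$. Also $\sup_h|\E[h(\hat X)Z]|=\frac12\E|Z|$, and the laws of $\hat X$ and of the counts of $P^\eps$ are at distance at most $n\eps^2$. This proves \eqref{half}.

For \eqref{gap}, consider the event that there are exactly two points, counted with multiplicity, and that they are at distance at most $p\eps$. It has probability $0$ for $N^{r,z,T}$ and probability $\succsim_Tn(p+1)\eps^2$ for $P^\eps$.
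\end{proof}

The next lemma collects standard consequences of Definition \ref{gmy}.

\begin{lemma}[Hyperbolic towers, see \cite{Y1,AP,Al,AD}]\label{tower}
There is an ergodic $F$-invariant probability $\mu_\Lambda$ with the following properties. Let $\nu$ be the law under $\mu_\Lambda$ of the itinerary $(\omega_i)_{i\ge0}$, where $F^ix\in\Lambda_{\omega_i}$, and let $\sigma$ be the shift.
\begin{enumerate}
\item $\mu_\Lambda\approx\tilde\mu|_\Lambda$, where $\tilde\mu=\int\Leb_\gamma\,d\bar\mu(\gamma)$ for a probability $\bar\mu$ on $\Gamma^u$. For $\gamma\in\Gamma^u$, $|w|=k$ and any Borel set $V$,
\begin{equation}\label{dist}
\Leb_\gamma(\Lambda_w\cap F^{-k}V)\precsim\nu[w]\,(\diam V)^{\dim\gamma^u}.
\end{equation}
\item $(\sigma,\nu)$ is a Gibbs-Markov map with full branches. Let its transfer operator $\LL$ act on the bounded Lipschitz functions for the metric $\beta^{s(\cdot,\cdot)}$. Put $\Pi v=\int v\,d\nu$ and $\LL_wv=\LL^{|w|}(1_{[w]}v)$. Then $\|\LL^k-\Pi\|$ decays exponentially, and $\|\LL_w\|\precsim\nu[w]$.
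\item For $|s|\le1$, the operator $\LL(s)=\sum_is^{R_i}\LL_i$ has spectral radius at most $|s|$ and essential spectral radius at most $\beta$.
\end{enumerate}
\end{lemma}

For $k\in\mathbb Z$ put $\TT_k=\sum_{w:R_w=k}\LL_w$. Thus $\TT_0=I$, and $\TT_k=0$ if $k<0$ or $d_0\nmid k$. The last estimate in the following lemma is a summed form of the classical second-order renewal expansion (compare \cite{Ro,Sa}). Summation removes the need for any regularity of the tail of $R$.

\begin{lemma}[Renewal estimates]\label{renew}
There is a real sequence $(c_k)_{k\ge0}$ such that
\begin{gather}
\sum_{k\ge0,\ d_0|k}\Big\|\TT_k-\frac{d_0}{\bar R}(1+c_k)\Pi\Big\|<\infty,\qquad\sum_k|c_{k+1}-c_k|<\infty,\label{ren1}\\
\eps\sum_{k\le n}|c_k-a(k)|=o(\Phi(\eps))+O_T(\eps).\label{ren2}
\end{gather}
\end{lemma}

\begin{proof}
First let $d_0=1$. Call a power series \emph{summable} if the norms of its coefficients are summable. We use the following theorem \cite[Theorem 2.4]{Go}. Let $Q(s)=\sum_{k\ge1}Q_ks^k$ be a series of operators with $\sum k\|Q_k\|<\infty$. Suppose that $1$ is a simple isolated eigenvalue of $Q(1)$, with projection $\Pi$, that $\Pi Q'(1)\Pi\ne0$, and that $I-Q(s)$ is invertible for $|s|\le1$, $s\ne1$. Then $(1-s)(I-Q(s))^{-1}$ is summable.

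For $Q(s)=\LL(s)$ we have $\Pi Q'(1)\Pi=\bar R\Pi$. By Lemma \ref{tower} it remains to consider $\LL(s)v=v\neq0$ with $|s|=1$. As $\LL$ is the $L^2(\nu)$-adjoint of composition with $\sigma$, this forces $v\circ\sigma=s^Rv$, and so $|v|$ is constant. Evaluating at the fixed points of $\sigma$ gives $s^{R_i}=1$ for all $i$, that is, $s=1$. Hence $(1-s)\TT(s)$ is summable, where $\TT(s)=\sum\TT_ks^k=(I-\LL(s))^{-1}$.

The series $\mathcal K(s)=(\LL-\LL(s))/(1-s)=\sum_i(1+s+\dots+s^{R_i-1})\LL_i$ is summable, and
\begin{equation}\label{KT}
\TT(s)(I-\LL)=I-(1-s)\TT(s)\mathcal K(s),\qquad(I-\LL)\TT(s)=I-(1-s)\mathcal K(s)\TT(s).
\end{equation}
Multiplying by $\sum_{k\ge0}(\LL^k-\Pi)$ shows that $\TT(s)(I-\Pi)$ and $(I-\Pi)\TT(s)$ are summable. Therefore
\[\TT(s)=u(s)\Pi+E(s),\qquad u(s)=\sum u_ks^k=\int\TT(s)1\,d\nu,\]
with $E(s)$ and $(1-s)u(s)$ summable. So \eqref{ren1} holds with $c_k=\bar Ru_k-1$.

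Put $p_j=\mu_\Lambda(R>j)/\bar R$ and $p(s)=\sum_{j\ge0}p_js^j$. Then $p(1)=1$ and $\bar R(1-s)p(s)=1-\int s^Rd\mu_\Lambda$. So $p$ has no zero in the closed unit disk, and $1/p$ is summable by Wiener's lemma. Apply the second identity in \eqref{KT} to the function $1$ and integrate. This gives $(1-s)^{-1}=\bar R\,u(s)p(s)+w(s)$, where $w(s)=\int\mathcal K(s)E(s)1\,d\nu$ is summable. The series $A(s)=(1-p(s))/(1-s)$ has coefficients $A_k=a(k+1)$, and we obtain
\[\sum_kc_ks^k=A(s)+\frac{(1-p(s))A(s)-w(s)}{p(s)}.\]
The $k$-th coefficient of $(1-p)A$ is $\sum_jp_j(A_k-A_{k-j})$, where $A_i=0$ for $i<0$. Since $A_k$ is nonincreasing for $k\ge0$,
\[\sum_{k\le n}|A_k-A_{k-j}|\le2\sum_{k\le\min\{j,n\}}A_k.\]
Also $\sum_k|A_k-a(k)|\le1$. By \eqref{aPhi}, for every $j_0$,
\[\eps\sum_{k\le n}|c_k-a(k)|\precsim_T(j_0+1)\eps+\Phi(\eps)\sum_{j>j_0}p_j .\]
As $\eps\to0$, the monotone function $\Phi(\eps)/\eps$ either stays bounded or tends to infinity. In both cases \eqref{ren2} follows.

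For general $d_0$, apply the above to $R/d_0$ to get a sequence $c^*$, and put $c_k=c^*_{\lfloor k/d_0\rfloor}$. The function $a$ associated with $R/d_0$ is $a(d_0\,\cdot)$, and $\sum_k|a(k)-a(d_0\lfloor k/d_0\rfloor)|\le d_0$. So the estimates persist.
\end{proof}

We work on the invertible tower. Let $\hat\mu$ be the natural extension of $\mu_\Lambda$ to the two-sided $F$-orbits $\hat x=(x_i)_{i\in\mathbb Z}$, with itineraries $(\omega_i)_{i\in\mathbb Z}$. Put
\[\Delta=\{(\hat x,\ell):0\le\ell<R(x_0)\},\qquad\mu_\Delta=\bar R^{-1}\,\hat\mu\times\text{counting},\qquad\pi(\hat x,\ell)=f^\ell x_0 .\]
The tower map $\hat f$ raises $\ell$ by one and, from the top level, shifts $\hat x$ and returns to level $0$. It preserves $\mu_\Delta$, and we have $\pi\hat f=f\pi$ and $\pi_*\mu_\Delta=\mu$.

An \emph{$m$-atom} is a subset of $\Delta$ obtained by fixing $\ell$ and $\omega_{-m},\dots,\omega_m$. Let $V_k$ be the number of visits to level $0$ at the times $1,\dots,k$. Given $m$ and a set $A\subseteq\Delta$, define
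\[W=\sum_{|i|\le m}R(x_i),\qquad Y=\sum_{k\ge1}1_{\{V_k\le2m\}}\,1_A\circ\hat f^k .\]
So $W$ is the length of the time window that an atom describes, and $Y$ counts the \emph{short returns} to $A$.

\begin{proposition}[Functional Poisson laws]\label{main}
Let $B$ be a Borel set of measure $\eps$, let $X_i=1_B\circ f^i$, and put $A=\pi^{-1}B$. Suppose that $A$ contains a union $A'$ of $m$-atoms with $\mu_\Delta(A\setminus A')\le\eps^4$. Then the left side of \eqref{exp} is at most $o(\Phi(\eps))+C_T\mathcal E$, where
\[\mathcal E=\frac1\eps\int_AY\,d\mu_\Delta+\int_AW\,d\mu_\Delta .\]
The term $o(\Phi(\eps))$ and the constant $C_T$ are uniform in $B$ and $m$.
\end{proposition}

\begin{proof}
Take $c$ from Lemma \ref{renew}. Then $\kappa\precsim_T\Phi(\eps)$, and $\E|Z_c-Z|=o(\Phi(\eps))+O_T(\eps)$ by \eqref{L1}. Also $\mathcal E\ge\eps$. By Lemma \ref{crit} it suffices to prove that $\eta\precsim_T\mathcal E$.

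Since $c$ is bounded, replacing each $X_i$ by $1_{A'}\circ\hat f^i$ changes $\eta$ by $O(n^2\eps^3)=O_T(\eps)$. After this replacement, $X_kg$ takes the form $G\circ\hat f^k$. Here $|G|\le1_{A'}$, the function $G$ may vary with $k$, and it depends only on $\ell$ and $(\omega_i)_{i\ge-m}$.

Let $Q=(w,\ell)$ and $Q'=(w',\ell')$ be atoms in $A'$, where the words are indexed by $-m,\dots,m$. Put
\[t(Q,Q')=\Big(\sum_{i=0}^mR_{w_i}-\ell\Big)+\Big(\sum_{i=-m}^{-1}R_{w'_i}+\ell'\Big)\le W|_Q+W|_{Q'} .\]
The set $Q\cap\hat f^{-k}Q'\cap\{V_k>2m\}$ consists of the points at level $\ell$ whose itinerary, read from the index $-m$, begins with $w\,v\,w'$ for a possibly empty word $v$ with $R_v=k-t(Q,Q')$. Regard $1_{Q'}G$ as a function $G_{Q'}$ of $(\omega_i)_{i\ge-m}$, supported in $[w']$. Then
\begin{equation}\label{pair}
\int_{Q\cap\{V_k>2m\}}(1_{Q'}G)\circ\hat f^k\,d\mu_\Delta=\frac1{\bar R}\int G_{Q'}\cdot\TT_{k-t(Q,Q')}\LL_w1\,d\nu .
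\end{equation}
This vanishes unless $\ell\equiv\ell'-k\pmod{d_0}$. When the congruence holds, replace $\TT_{k-t(Q,Q')}$ by $d_0\bar R^{-1}(1+c_k)\Pi$. The right side of \eqref{pair} becomes
\begin{equation}\label{mainterm}
d_0(1+c_k)\,\mu_\Delta(Q)\int_{Q'}G\,d\mu_\Delta .
\end{equation}
By \eqref{ren1}, the norms of the differences of the two operators, summed over these $k\ge1$, total $O(1+t(Q,Q'))$. Moreover $\|\LL_w1\|\precsim\mu_\Delta(Q)$ and $\int|G_{Q'}|\,d\nu\precsim\mu_\Delta(Q')$. So the total error over $k$, $Q$ and $Q'$ is
\[\precsim\sum_{Q,Q'}\mu_\Delta(Q)\mu_\Delta(Q')(W|_Q+W|_{Q'})\le2\eps\int_AW\,d\mu_\Delta .\]

Restrict $\mu_\Delta$ to one residue class of levels modulo $d_0$ and push it forward by $\pi$. The result is $f^{d_0}$-invariant, is dominated by $\mu$, and has mass $1/d_0$. By ergodicity it equals $\mu/d_0$. So each class carries a part $\eps/d_0+O(\eps^4)$ of $A'$. The sum of \eqref{mainterm} over the admissible pairs $Q,Q'$ is therefore $(1+c_k)\eps\int G\,d\mu_\Delta+O(\eps^4)$.

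Finally, the sets $\{V_k\le2m\}$ contribute at most $\int_AY\,d\mu_\Delta$ in total. Dividing by $\eps$ gives $\eta\precsim_T\mathcal E$.
\end{proof}

Two more lemmas are common to both theorems. The first is the pull-back of \cite{BS}. The second passes from averages to typical centres, in the spirit of Collet's use of the maximal inequality \cite{Co}.

\begin{lemma}[Pulling balls back]\label{pull}
Let $O$ be open with $\mu(O)>0$. For almost every $z$ there are $i_z\ge0$, a point $z'\in O$ with $f^{i_z}z'=z$, and an integer $M$ with the following properties. Let $r$ be small, let $\rho=2^{-j}\in[Mr,2Mr)$, and put $B'=f^{-i_z}B_r(z)$. Then
\[B_{\rho/2M^2}(z')\subseteq B'\subseteq B_\rho(z')\subseteq O.\]
If $x\in B'$ is within distance $s\le r/M$ of a point outside $B'$, then $f^{i_z}x$ lies in the corona $B_r(z)\setminus B_{r-Ms}(z)$. The visits to $B'$ and to $B_r(z)$ have the same law. Any property of almost every point of $O$ holds at $z'$ for almost every $z$.
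\end{lemma}

\begin{proof}
By ergodicity $\bigcup_{i\ge0}f^iO$ has full measure. Take the least possible $i_z$. The map $f^{i_z}$ is injective and is a diffeomorphism near $z'$. Let $M$ be a bi-Lipschitz constant for it there. This gives the geometric claims, and the last two follow from the invariance of $\mu$.
\end{proof}

\begin{lemma}[Typical centres]\label{dens}
Let $K\subseteq\M$ be compact and $M\ge1$. For small $\rho$ and every finite measure $\lambda$,
\begin{equation}\label{avg}
\int_K\frac{\lambda(B_{M\rho}(z))}{\mu(B_{\rho/M}(z))}\,d\mu(z)\precsim_{K,M}\|\lambda\| .
\end{equation}
Consequently, given finite measures $\lambda_j$, for almost every $z$, every $M$ and all large $j$,
\begin{equation}\label{ae}
\lambda_j(B_{M2^{-j}}(z))\le j^{3/2}\,\|\lambda_j\|\,\mu(B_{2^{-j}/M}(z)).
\end{equation}
In particular $\eps\ge r^{\dim\M+1}$ for almost every $z$ and all small $r$.
\end{lemma}

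\begin{proof}
Take a maximal $\rho/2M$-separated set $\{z_i\}$ in $K$. The integral over $K\cap B_{\rho/2M}(z_i)$ is at most $\lambda(B_{2M\rho}(z_i))$, and these larger balls have bounded overlap. This proves \eqref{avg}. Markov's inequality and the Borel-Cantelli lemma give \eqref{ae}. For the last claim, let $\lambda_j$ be the volume on a relatively compact open set.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{s:one}

\subsection{Properties of the Return Map $F$}

For $x,y\in\Lambda$ let $[x,y]$ be the point of $\gamma^s(x)\cap\gamma^u(y)$. Then
\begin{equation}\label{br}
d(x,[x,y])+d(y,[x,y])\precsim d(x,y).
\end{equation}
Indeed, along a sequence violating \eqref{br} we may assume, by compactness, that $x$, $y$ and $[x,y]$ converge to one point. The chords from $[x,y]$ to $x$ and to $y$ then become tangent to the stable and unstable disks through that point, and this contradicts transversality.

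Each $\Lambda_w$ is closed under $[\cdot,\cdot]$, and $F^k$ preserves the bracket on $\Lambda_w$ for $k\le|w|$. The contraction estimates therefore give
\begin{equation}\label{cyl}
\diam F^m\Lambda_w\precsim\beta^m\quad\text{for }|w|=2m+1 .
\end{equation}

Put $G_k(s)=\{x\in\Lambda:d(x,F^kx)\le s\}$. The first part of the next lemma is the recurrence estimate of \cite{BS}. The second is a form of the closing lemma.

\begin{lemma}[Recurrences]\label{close}
There is $k_0$ such that the following hold for $k\ge k_0$ and $s>0$.
\begin{enumerate}
\item $\mu_\Lambda(G_k(s))\precsim s^{\dim\gamma^u}$.
\item Under \eqref{lip}, $\diam(\Lambda_w\cap G_k(s))\precsim s$ for every word $w$ of length $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x,y\in\Lambda_w\cap G_k(s)$. If they lie on one unstable disk and $C\beta^k\le1/2$, then $d(F^kx,F^ky)\le2s+\frac12d(F^kx,F^ky)$. So $F^k(\gamma^u\cap\Lambda_w\cap G_k(s))$ has diameter at most $4s$. Summing \eqref{dist} over $w$ proves part 1.

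For part 2 put $D=d(x,y)+d(F^kx,F^ky)$, $x_1=[y,x]$ and $x_2=[F^kx,F^ky]$. We have $F^kx_1=[F^ky,F^kx]$ and $x_2=F^k[x,y]$. So the unstable contraction, \eqref{lip} and \eqref{br} give
\[d(x,x_1)+d(F^kx,x_2)\precsim\beta^kD,\qquad\text{and hence}\qquad d(x_1,x_2)\precsim s+\beta^kD.\]
The point $o=[x_1,x_2]$ also equals $[y,F^ky]$. Applying \eqref{br} to both pairs, we see that $x$, $F^kx$, $y$ and $F^ky$ all lie within $O(s+\beta^kD)$ of $o$. Thus $D\precsim s+\beta^kD$, and $D\precsim s$ once $k$ is large.
\end{proof}

\subsection{Short Returns}

From now on $\rho=2^{-j}$ and $m=m_0j$. The integer $m_0$ is fixed so that $\beta^{m_0/5}\le2^{-4\dim\M-5}$.

\begin{lemma}[Returns of fixed length]\label{fixed}
For almost every $z'\in O$ and all small $\rho$, we have $\mu_\Lambda(B_\rho(z')\cap F^{-k}B_\rho(z'))=0$ for $1\le k\le k_0$.
\end{lemma}

\begin{proof}
The measure $\mu$ is ergodic and has no atoms. So almost every $z'\in O$ is nonperiodic and returns to $O$ at least $k_0$ times, say by the time $t$. By continuity, for small $\rho$ every point of $B_\rho(z')$ visits $O$ at the same $k_0$ times, and does not return to $B_\rho(z')$ by the time $t$. By Assumption \ref{open}, visits to $O$ almost surely occur at return times of $F$. Hence $Fx,\dots,F^{k_0}x$ are among $fx,\dots,f^tx$ for almost every $x$ in the ball.
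\end{proof}

\begin{proposition}[Rates of short returns]\label{short}
For almost every $z'\in O$, every $M\ge1$ and all large $j$, the ball $B=B_\rho(z')$ satisfies
\[\sum_{k=1}^{2m}\mu_\Lambda(B\cap F^{-k}B)\precsim j^{5/2}\rho^{\dim\gamma^u}\mu(B_{\rho/M}(z')).\]
Under \eqref{lip}, the same sum is $\precsim j^4\mu(B_{\rho/M}(z'))^2$.
\end{proposition}

\begin{proof}
By Lemma \ref{fixed} only $k\ge k_0$ matters. We have $B\cap F^{-k}B\subseteq G_k(2\rho)$. So the sum is at most $\lambda_j(B)$, where $\lambda_j=\sum_{k=k_0}^{2m}\mu_\Lambda|_{G_k(2\rho)}$. By Lemma \ref{close} this measure has mass $\precsim j\rho^{\dim\gamma^u}$, and \eqref{ae} gives the first bound.

Assume \eqref{lip}. For every word $w$ with $k_0\le|w|\le2m$ and $\Lambda_w\cap G_{|w|}(2\rho)\ne\emptyset$, choose a point $y_w$ in this set. Put
\[\lambda'_j=\sum_w\nu[w]\,\delta_{y_w},\qquad\text{so that }\|\lambda_j'\|\le2m .\]
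This measure does not depend on $z'$.

Let $|w|=k$ and $B\cap\Lambda_w\cap F^{-k}B\neq\emptyset$. By Lemma \ref{close}, $y_w\in B_{C'\rho}(z')$ for a constant $C'$. If $\gamma\in\Gamma^u$ meets $B$, then $\Leb_\gamma(B_{2\rho}(z'))\succsim\rho^{\dim\gamma^u}$. Hence, by \eqref{dist}, for every $\gamma\in\Gamma^u$,
\[\Leb_\gamma(B\cap\Lambda_w\cap F^{-k}B)\precsim\nu[w]\,\Leb_\gamma(B_{2\rho}(z')).\]
Integrating over $\gamma$ and summing over $w$, we get
\begin{equation}\label{prod}
\sum_{k=k_0}^{2m}\mu_\Lambda(B\cap F^{-k}B)\precsim\lambda'_j(B_{C'\rho}(z'))\cdot\tilde\mu(B_{2\rho}(z')).
\end{equation}
Now apply \eqref{ae} to each of the two factors.
\end{proof}

\subsection{Coronas}

A $C^1$ disk may contain a piece of a small sphere, so the measure of a corona cannot be bounded on each disk separately. We average over the centre instead. The argument is a transversality estimate of the kind used for projections and distance sets \cite{PSc}.

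\begin{proposition}[Coronas]\label{corona}
For almost every $z$, all small $r$ and all $0<s\le r$,
\[\mu(B_r(z)\setminus B_{r-s}(z))\precsim_zs^{1/5}.\]
\end{proposition}

\begin{proof}
By Assumption \ref{open}, $\mu|_O=\bar R^{-1}\mu_\Lambda|_O$. So, by Lemma \ref{pull}, almost every point $z_0$ has a neighbourhood $V$ such that, with $i=i_{z_0}$,
\[\mu|_V\le C_V\int\Leb_{\gamma_V}\,d\bar\mu(\gamma),\qquad\gamma_V=V\cap f^i\gamma .\]
Countably many such neighbourhoods cover almost all of $\M$, however small we choose them. It therefore suffices to prove the claim for almost every $z\in V$. Constants below depend on $V$.

Use normal coordinates at $z_0$ and fix a small $\theta>0$. Take for $V$ a ball of diameter less than $1$ which is so small that two conditions hold. First, every $\gamma_V$ is a $\theta$-Lipschitz graph over a subset of one fixed subspace $E$. This is possible by the $C^1$ continuity of $\Gamma^u$. Second, the mixed derivative $\partial_x\partial_zd(x,z)^2$ is within $\theta$ of $-2I$ on $V\times V$. Then $\psi_{xy}(z)=d(x,z)^2-d(y,z)^2$ satisfies
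\[\big|\psi_{xy}(z_1)-\psi_{xy}(z_2)+2\langle x-y,z_1-z_2\rangle\big|\le\theta|x-y||z_1-z_2|.\]

Let $x\ne y$ lie on one graph, and let $e\in E$ be the unit vector along the projection of $x-y$. Suppose that $z_1,z_2$ lie on one graph, possibly another one, and that their projections differ by $te$. Then $|\psi_{xy}(z_1)-\psi_{xy}(z_2)|\ge|t||x-y|$. By Fubini's theorem on each graph,
\[\mu\{z\in V:|\psi_{xy}(z)|\le2s\}\precsim\min\{1,s/|x-y|\}\le(s/|x-y|)^{1/2}.\]

Put $\Omega_s(z)=\sup_r\mu(V\cap B_r(z)\setminus B_{r-s}(z))$. Two points $x,y$ of one such corona satisfy $|\psi_{xy}(z)|\le2s$. By the Cauchy-Schwarz inequality in $\gamma$,
\[\Omega_s(z)^2\precsim\int(\Leb_{\gamma_V}\times\Leb_{\gamma_V})\{(x,y):|\psi_{xy}(z)|\le2s\}\,d\bar\mu(\gamma).\]
The integral of $|x-y|^{-1/2}$ over $\gamma_V\times\gamma_V$ is bounded uniformly in $\gamma$. Hence $\int_V\Omega_s^2\,d\mu\precsim s^{1/2}$. It follows that $\sum_l2^{2l/5}\Omega_{2^{-l}}(z)^2<\infty$ for almost every $z\in V$. As $\Omega_s$ is monotone in $s$, this proves the claim.
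\end{proof}

\subsection{Conclusion of the Proof of Theorem \ref{thm1}}

\noindent\textbf{Parts 1 and 2.}
Take $z'$, $\rho=2^{-j}$ and $B'$ from Lemma \ref{pull}. We apply Proposition \ref{main} to $B'$. By Assumption \ref{open}, the set $A=\pi^{-1}B'$ lies in level $0$ up to a null set. Let $A'$ be the union of the $m$-atoms contained in $A$. By \eqref{cyl}, Lemma \ref{pull} and Proposition \ref{corona},
\[\mu_\Delta(A\setminus A')\precsim_z\beta^{m/5}\le\rho^{4\dim\M+5}.\]
By Lemma \ref{dens} this is at most $\eps^4$ for small $r$.

Let $\lambda''_j$ be the image of $W\hat\mu$ under $\hat x\mapsto x_0$. Its mass is $(2m+1)\bar R$, so \eqref{ae} gives
\begin{equation}\label{Wb}
\int_AW\,d\mu_\Delta\le\lambda''_j(B_\rho(z'))\precsim j^{5/2}\eps .
\end{equation}
Also $\int_AY\,d\mu_\Delta=\bar R^{-1}\sum_{k=1}^{2m}\mu_\Lambda(B'\cap F^{-k}B')$, and $\eps\precsim\tilde\mu(B_\rho(z'))\precsim\rho^{\dim\gamma^u}$. Proposition \ref{short} now gives $\mathcal E\precsim j^4\rho^{\dim\gamma^u}$ in general, and $\mathcal E\precsim j^4\eps$ under \eqref{lip}. This proves \eqref{exp}, and Lemma \ref{size} gives \eqref{two}.

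\medskip\noindent\textbf{Part 3.}
Since $f$ is Lipschitz, there is $c\in(0,1)$ with the following property for large $j$. If $B_\rho(z')$ meets $f^{-k}B_\rho(z')$ and $1\le k\le cj$, then $d(z',f^kz')\le\rho^{1/2}$. In that case $f^kz'\in O$, so $f^kz'=F^lz'$ for some $1\le l\le j$, and $z'\in G_l(2^{-j/2})$. For almost every $z'$ this happens for only finitely many $j$. For $l<k_0$ the reason is that $z'$ is not periodic, and for $l\ge k_0$ we use Lemma \ref{close} and the Borel-Cantelli lemma. Now \eqref{gap} gives $\dtv\succsim_{T,z}\eps|\log r|$.

Given $\delta$, discard a set of centres of measure $\delta/2$, so that on the rest $i_z$ is bounded and $M$ can be taken constant. We can also arrange that the constants and thresholds in this lower bound, in Lemmas \ref{pull} and \ref{fixed}, and in the estimate of $A\setminus A'$ are uniform there. On the remaining set, the distribution of $z'$ is at most a multiple of $\mu|_\Lambda$.

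Fix $r$. Apply \eqref{avg} and Markov's inequality to the three measures in \eqref{prod} and \eqref{Wb}. Outside a further set of measure $\delta/2$, each factor $j^{3/2}$ is replaced by a constant $C_\delta$, and so $\mathcal E\precsim_\delta\eps|\log r|$. For these centres \eqref{two} holds uniformly with $e(r)=\eps|\log r|$. Together with the lower bound just proved, this is the last assertion. \qed

\section{Proof of Theorem \ref{thm2}}\label{s:two}

Here coronas are harmless, because the density of $\mu$ is bounded. The work lies in the short returns, since the ball now lifts to many levels of the tower.

\subsection{Properties of the First Return Map $S$}

Choose $k_0$ with $C\beta^{k_0}\le1/2$, and let $k\ge k_0$. As in Lemma \ref{close}, the set $\{x:d(x,S^{-k}x)\le s\}$ meets each element of $\Theta$ in a set of diameter at most $4s$. Hence
\begin{equation}\label{rec2}
\mu\{x\in U:d(x,S^{-k}x)\le s\}\le\int_U\min\{1,4sH\}\,d\mu\precsim s^b .
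\end{equation}

If $\varphi$ is the density of $\mu$, then $|\det DS^k|=\varphi/\varphi\circ S^k$ almost everywhere. By recurrence, the two Lyapunov exponents of $S$ add up to zero. Call them $\pm\chi$, with $\chi>0$.

We use Lyapunov charts (see \cite{KS}) over a finite time window. Let $z\in U$ be typical, put $z_i=S^iz$, and let $e^u,e^s$ be the unit Oseledets vectors at $z$. Introduce coordinates near $z_i$ by means of $\exp_{z_i}$ and the basis
\[e^{-\chi i}DS^i(z)e^u,\qquad e^{\chi i}DS^i(z)e^s,\]
and let $|\cdot|$ be the maximum norm in these coordinates. Then $DS(z_i)$ is the diagonal matrix with entries $e^\chi,e^{-\chi}$.

Fix a small $\delta>0$. For $\rho=2^{-j}$ put
\[q=\lceil\chi^{-1}|\log\rho|\rceil,\qquad p=\lfloor(1-\delta)q\rfloor,\qquad p'=\lfloor(1-\delta/2)q\rfloor .\]
By the theorems of Oseledets and Birkhoff, uniformly in $|i|\le q$, the coordinates distort distances by at most $\rho^{-o(1)}$, and $\varrho(z_i)\ge\rho^{o(1)}$. Let $\mathcal N_i$ be the coordinate square of radius $\rho^{\delta/4}$ about $z_i$. For large $j$, the derivatives of $S^{\pm1}$ on $\mathcal N_i$ are within $\rho^{\delta/5}$ of their values at the centre.

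Call a vector \emph{horizontal} if its first coordinate is at least as large in modulus as its second. Horizontal vectors stay horizontal forwards, the others stay nonhorizontal backwards, and $q\rho^{\delta/5}\to0$. So the mean value theorem gives the following.

\begin{lemma}[Hyperbolicity in charts]\label{chart}
Let $j$ be large. Suppose that two orbits lie in $\mathcal N_i$ at all times $i\in[i_0,i_1]\subseteq[-p',p']$, and let $v_i$ be their difference in coordinates. Then $|v_{i'}|\le2e^{\chi|i'-i|}|v_i|$ for $i,i'\in[i_0,i_1]$. If $v_i$ is horizontal, then $|v_{i_1}|\ge\frac12e^{\chi(i_1-i)}|v_i|$. Otherwise $|v_{i_0}|\ge\frac12e^{\chi(i-i_0)}|v_i|$.
\end{lemma}

Since $\rho e^{\chi p'}\approx\rho^{\delta/2}$, induction on $|i|$ shows that
\begin{equation}\label{tube}
S^iB_{2\rho}(z)\text{ lies in the square of radius }\rho^{\delta/3}\text{ about }z_i\quad\text{for }|i|\le p'.
\end{equation}

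\subsection{Short Returns}

\begin{proposition}[Rates of short returns]\label{short2}
For almost every $z\in U$ and all large $j$, the ball $B=B_\rho(z)$ satisfies
\[\sum_{k=1}^{j^3}\mu(B\cap S^{-k}B)\le\rho^{2+2b-7\delta}.\]
\end{proposition}

\begin{proof}
\textbf{Claim 1.} \emph{$B\cap S^{-k}B=\emptyset$ for $1\le k\le2p$} (compare \cite{STV}).

For $k<k_0$ this holds because $z$ is not periodic. Let $k_0\le k\le2p$, and suppose that $x,S^kx\in B$. Put $l=\lceil k/2\rceil$. By \eqref{tube}, the point $S^lx=S^{l-k}(S^kx)$ is within $\rho^{\delta/3-o(1)}$ of both $z_l$ and $z_{l-k}$. So $d(z_l,S^{-k}z_l)\le\rho^{\delta/4}$. By \eqref{rec2} and invariance, the set of $z$ for which this holds for some such $k$ has measure $\precsim j\rho^{b\delta/4}$. This is summable in $j$, and the Borel-Cantelli lemma proves the claim.

\smallskip
\textbf{Claim 2.} \emph{Each element of $\Theta$ meets $S^{-p}B$ in a set of diameter at most $\rho^{2-2\delta}$.}

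Take two distinct points of such a set, and regard them as positions at the time $-p$. By \eqref{tube}, their orbits lie in the squares $\mathcal N_i$ for $-p'\le i\le0$. If $v_{-p}$ were not horizontal, we would have $|v_{-p'}|\succsim\rho^{-\delta/2}|v_{-p}|$. This contradicts the backward contraction along $\Theta$. So $v_{-p}$ is horizontal, and $|v_{-p}|\le2e^{-\chi p}|v_0|\precsim_z\rho^{2-\delta}$. The claim follows.

\smallskip
Partition $\M$ into $O(\rho^{-4\delta})$ cells of diameter at most $\rho^{2\delta}$, and let $\Theta'$ be the refinement of $\Theta$ by these cells. Then $\mu_{\Theta'(y)}(V)\le H'(y)\diam V$, where $H'(y)=H(y)/\mu_{\Theta(y)}(\Theta'(y))$. On an element of $\Theta$, the conditional mean of $(H'/H)^b$ is at most the number of cells. Therefore
\begin{equation}\label{Hp}
\int_U(H')^b\,d\mu\precsim\rho^{-4\delta}.
\end{equation}

\textbf{Claim 3.} \emph{If $k\ge2p$ and $\Theta'(y)$ meets $S^{k-p}B$, then $S^{p-k}y\in B_{2\rho}(z)$.}

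Let $x\in B$ with $S^{k-p}x\in\Theta'(y)$, and put $x'=S^{p-k}y$. By backward contraction, $d(S^ix,S^ix')\le C\rho^{2\delta}$ for all $i\le k-p$, and in particular for $|i|\le p$. So both orbits lie in $\mathcal N_i$ for $|i|\le p$. Whether or not $v_0$ is horizontal, Lemma \ref{chart} gives
\[|v_0|\le2e^{-\chi p}\max\{|v_p|,|v_{-p}|\}\le\rho^{1+\delta-o(1)}.\]
This proves the claim.

\smallskip
Let $k>2p$. By invariance and Claims 2 and 3,
\[\mu(B\cap S^{-k}B)=\int_U\mu_{\Theta'(y)}(S^{k-p}B\cap S^{-p}B)\,d\mu(y)\le\rho^{(2-2\delta)b}\int_{B_{2\rho}(z)}(H'\circ S^{k-p})^b\,d\mu .\]
By Claim 1, the whole sum is at most $\rho^{2b-2\delta}\lambda_j(B_{2\rho}(z))$, where $\lambda_j=\sum_{i=0}^{j^3}(H'\circ S^i)^b\mu|_U$. This measure does not depend on $z$, and by \eqref{Hp} it has mass $\precsim j^3\rho^{-4\delta}$. Now apply \eqref{ae} and the bound $\mu(B_\rho(z))\precsim\rho^2$.
\end{proof}

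\subsection{Conclusion of the Proof of Theorem \ref{thm2}}

By the Lebesgue differentiation theorem, $\eps\approx_zr^2$ for almost every $z$. Take $z'\in O$, $\rho=2^{-j}$ and $B'$ from Lemma \ref{pull}, and let $m=m_0j$ as before. Put $A=\pi^{-1}B'$, and let $A'$ be the union of the $m$-atoms contained in $A$. By Assumption \ref{surf}(1), an atom that meets $A$ projects to a set of diameter $\precsim\beta^m$. As the density is bounded, $\mu_\Delta(A\setminus A')\precsim_z\beta^m$, which is at most $\eps^4$ for small $r$.

By H\"older's inequality, the measure $\pi_*(W1_{\pi^{-1}U}\,\mu_\Delta)$ has mass $\bar R^{-1}\int\varsigma(x_0)W\,d\hat\mu\precsim m$. So \eqref{ae} gives $\int_AW\,d\mu_\Delta\precsim j^{5/2}\eps$.

The returns counted by $Y$ are among the next $\Xi=\sum_{i=0}^{2m}\varsigma(x_i)$ returns to $U$. Also, at most $\varsigma(x_0)\le\Xi$ points of $A$ lie over a given $\hat x$. Therefore
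\[\int_AY\,d\mu_\Delta\le\sum_{k=1}^{j^3}\mu(B'\cap S^{-k}B')+\int_{\{\Xi>j^3\}}\Xi^2\,d\hat\mu .\]
If $\Xi>j^3$, then one of its $2m+1$ terms exceeds $j^3/(2m+1)$. Since $\varsigma$ has an exponential tail, the last integral is $O(e^{-cj^2})$ for some $c>0$. By Proposition \ref{short2} we get $\mathcal E\precsim_z\rho^{2b-7\delta}$. Letting $\delta$ tend to $0$ along a sequence, we obtain the theorem from Proposition \ref{main} and Lemma \ref{size}. \qed

\section{Applications}\label{s:app}

The Gibbs-Markov-Young structures below are taken from the literature. All the systems are mixing, and Assumption \ref{reg} holds for them. We check the remaining hypotheses. Each conclusion holds for almost every $z$ and every $T>0$.

\subsection{Intermittent solenoids}

Let $f(x,y)=(g(x),\theta y+\frac12e^{2\pi ix})$ be the solenoid map of \cite{AP} and \cite[Section 6.1]{BS}. Here $\theta>0$ is small, and $g$ is a circle map of degree at least two which is $C^2$ and expanding away from its fixed point $0$. It satisfies $g'(0-)>1$, $g'(0+)=1$ and $xg''(x)\sim x^\gamma$ as $x\downarrow0$, with $0<\gamma<1$.

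The set $\Lambda$ is the part of the attractor over a uniformly expanding branch $I$ of $g$, and $R$ is the first return time. Its tail has order $k^{-1/\gamma}$ \cite{Y2,AP}. Assumption \ref{open} holds with $O$ the part of the open solid torus over the interior of $I$. The map $f$ is Lipschitz and contracts the stable disks by the factor $\theta$, so \eqref{lip} holds. Theorem \ref{thm1} gives a change of regime at $\gamma=1/2$.

\begin{corollary}
For the intermittent solenoid,
\begin{align*}
&\dtv\approx_T\eps^{1/\gamma-1}&&\text{if }1/2<\gamma<1,\\
&\eps|\log r|\precsim_{T,z}\dtv\precsim_{T,z}\eps|\log r|^4&&\text{if }0<\gamma\le1/2 .
\end{align*}
\end{corollary}

\subsection{Axiom A attractors}

For a mixing Axiom A attractor of a $C^2$ diffeomorphism of a compact manifold, take for $\Lambda$ a small Markov rectangle and for $R$ the first return time, as in \cite[Section 6.2]{BS}. Then $R$ has an exponential tail, so $\Phi(\eps)\approx\eps$. The rectangle has interior in the attractor, which gives Assumption \ref{open}. Uniform hyperbolicity gives \eqref{lip}.

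\begin{corollary}
For Axiom A attractors in any dimension,
\[\eps|\log r|\precsim_{T,z}\dtv\precsim_{T,z}\eps|\log r|^4 .\]
The lower bound is the exact order for most centres, in the sense of Theorem \ref{thm1}(3).
\end{corollary}

\subsection{Dispersing billiards}

Consider finitely many disjoint $C^3$ scatterers of positive curvature on the two-torus, with finite or infinite horizon. Take $O=U=\M$, so that $S=f$.
\begin{enumerate}
\item The towers of \cite{Y1,Ch} have exponential tails and exponential contraction. This gives Assumption \ref{surf}(1).
\item The Lyapunov exponents are nonzero, and the Katok-Strelcyn conditions hold \cite{KS,CM}. These say that the first two derivatives of $f^{\pm1}$ are bounded by a negative power of the distance to the singular set $\mathbb S$, and that the $s$-neighbourhood of $\mathbb S$ has measure $O(s^c)$ for some $c>0$. So we may take for $\varrho$ a small multiple of a large power of $d(\cdot,\mathbb S)$.
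\item Let $\Theta$ be the partition into maximal homogeneous unstable manifolds. They are uniformly contracted backwards, have bounded curvature, and carry densities that are constant up to a uniform factor. Those shorter than $s$ have total measure $O(s)$. See \cite[Theorem 5.17, Corollary 5.30]{CM} and \cite[Section 6.3]{BS}. By Remark \ref{rem}(2), every $b<1$ is admissible.
\end{enumerate}

\begin{corollary}
For dispersing billiards, $\dtv=r^{2+o(1)}$.
\end{corollary}

\subsection{The stadium}

Let $O$ be the interior of the set of collisions that begin a series of collisions with one semicircle. Let $U$ be the interior of the set of collisions that begin or end such a series.
\begin{enumerate}
\item The first return map to $O$ has a Young tower with exponential tails, and the return time to $O$ has tail $O(k^{-2})$ \cite{Ma,CZ}. This gives a Gibbs-Markov-Young structure for $f$, and $R\in L^s$ for all $s<2$ by H\"older's inequality. Each visit to $O$ accounts for at most two visits to $U$. Hence Assumption \ref{surf}(1) holds.

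\item The map $f$ is hyperbolic and satisfies the Katok-Strelcyn conditions \cite{KS,CM}. Add $\partial U$ to $\mathbb S$, and let $\varrho_0\le1/2$ be a small multiple of a large power of $d(\cdot,\mathbb S)$. Put $\varrho(x)=\prod_i\varrho_0(f^ix)^3$, where $i$ runs from the previous visit to $U$ to the next one. The chain rule gives the bounds in Assumption \ref{surf}(2), and Kac's formula gives $\log\varrho\in L^1$.

\item Let $\Theta$ be the partition of $U$ from \cite[Section 6.4]{BS}. It has backward exponential contraction and the properties in Remark \ref{rem}(2). It is obtained from a partition into unstable manifolds, in which those shorter than $s$ have measure $O(s)$ \cite[Theorem 8.42]{CM}, by cutting along the singularity curves of $S$. The exponent obtained in \cite{BS} is $1/2$, and we improve it as follows.

Boundedly many singularity curves correspond to $k$ successive collisions with one semicircle, or with the flat sides. Such an orbit starts within $O(1/k)$ of an endpoint of a semicircle, in a direction within $O(1/k)$ of the tangent or the normal, respectively. So these curves lie within $O(1/k)$ of a fixed finite set. Being monotone, they have length $O(1/k)$. The $s$-neighbourhood of all the singularity curves therefore has measure
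\[\precsim s^2+\sum_{k\le1/s}\frac sk\precsim s|\log s| .\]
An element of $\Theta$ shorter than $s$ either was not cut or lies in this neighbourhood. Hence every $b<1$ is admissible.
\end{enumerate}

Theorem \ref{thm2} and Corollary \ref{cor} show that the slow mixing of the stadium does not affect the exponent.

\begin{corollary}
For the stadium billiard, $\dtv=r^{2+o(1)}$.
\end{corollary}

\end{document}
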